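\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, a4wide, tikz, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue, urlcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eqdef}{\mathrel{:=}}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\IAntisym}{\mathcal{A}}
\newcommand{\IPos}{\mathcal{P}}
\newcommand{\Inc}[1]{#1^{\mathsf{Inc}}}
\newcommand{\Dec}[1]{#1^{\mathsf{Dec}}}
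\newcommand{\rev}[1]{#1^{\mathsf{rev}}}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\title{The weak order on integer posets via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G.~Chatel, V.~Pilaud and V.~Pons that the posets on $\{1, \dots, n\}$ form a lattice under the weak order. We first encode posets by the vectors with entries in $\{0,1,2\}$ that satisfy the triangle inequalities. We then show that the meet is a shortest path distance. We finally adapt the argument to crystallographic root systems, which reproves the theorem of J.~Gay and V.~Pilaud on Weyl posets.
\end{abstract}

\maketitle

The \defn{weak order} compares two permutations of $[n] \eqdef \{1, \dots, n\}$ by inclusion of their inversion sets, and it is classical that it is a lattice~\cite{GuilbaudRosenstiehl, YanagimotoOkamoto}. Viewing permutations as total orders, G.~Chatel, V.~Pilaud and V.~Pons~\cite{ChatelPilaudPons} extended it to arbitrary reflexive relations $\rR, \rS \subseteq [n]^2$ by setting
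\[
\rR \wole \rS \quad \iff \quad \Inc{\rR} \supseteq \Inc{\rS} \text{ and } \Dec{\rR} \subseteq \Dec{\rS}.
\]
Here $\Inc{\rR} \eqdef \{(a,b) \in \rR \mid a \le b\}$ is the \defn{increasing} part of $\rR$, and $\Dec{\rR} \eqdef \{(b,a) \in \rR \mid a \le b\}$ is its \defn{decreasing} part. This note gives a new proof of their main result.

\begin{theorem}[\cite{ChatelPilaudPons}]
\label{thm:main}
The set $\IPos(n)$ of all posets on $[n]$ is a lattice under the weak order, for every $n \in \N$.
\end{theorem}

The proof in~\cite{ChatelPilaudPons} goes through two auxiliary lattices, on semitransitive and on transitive relations. It builds the meet by a transitive closure followed by a deletion of decreasing relations. Transitivity of the result takes six cases, while its maximality and its antisymmetry each take a minimal counterexample, the former with the help of a further lemma. J.~Gay and V.~Pilaud~\cite{GayPilaud} carried this scheme over to crystallographic root systems.

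Our proof records the state of a pair $a < b$ by a single number $0$, $1$ or $2$. Antisymmetry is then built in, the weak order becomes the componentwise order (Lemma~\ref{lem:order}), and transitivity becomes a system of triangle inequalities (Proposition~\ref{prop:triangle}). The meet is a shortest path distance, and the only real verification is to reroute a path through a given vertex (Proposition~\ref{prop:meet}). These three statements form the whole proof and use no outside result. Section~\ref{sec:Weyl}, which is not needed for Theorem~\ref{thm:main}, treats root systems.

Both ingredients have a history. Up to a factor $2$, our inequalities are the $3$-dicycle inequalities of the linear ordering polytope~\cite{GrotschelJungerReinelt}. Their solutions are known as generalized transitive tournaments, and half-integral ones were studied by R.~Brualdi and G.-S.~Hwang~\cite{BrualdiHwang} and by A.~Borobia~\cite{Borobia}. The rerouting argument is classical for inversion sets of permutations, and M.~J.~Gouveia and L.~Santocanale~\cite{GouveiaSantocanale} used it for a general family of lattices of clopen tuples. Our contribution is to recognize the weak order on posets as a member of this family (see Remark~\ref{rem:clopen}), an identification that we have not found in the literature.


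\section{The weak order on antisymmetric relations}
\label{sec:antisymmetric}

Let $\IAntisym(n)$ be the set of reflexive antisymmetric relations on $[n]$, so that $\IPos(n)$ consists of the transitive relations of $\IAntisym(n)$. As in~\cite{ChatelPilaudPons}, the letters $a,b,c$ stand for integers in increasing order, and $u,v,w$ for integers in any order.

\begin{definition}
\label{def:cost}
For $\rR \in \IAntisym(n)$ and distinct $u,v \in [n]$, the \defn{cost} of the arc $(u,v)$ is
\[
d_\rR(u,v) \eqdef
\begin{cases}
0 & \text{if } (u,v) \in \rR, \\
2 & \text{if } (v,u) \in \rR, \\
1 & \text{otherwise.}
\end{cases}
\]
The \defn{cost vector} of $\rR$ is $d_\rR \eqdef \big( d_\rR(a,b) \big)_{1 \le a < b \le n}$.
\end{definition}

Note that $d_\rR(v,u) = 2 - d_\rR(u,v)$, and that $\rR \mapsto d_\rR$ is a bijection from $\IAntisym(n)$ to $\{0,1,2\}^{\binom{n}{2}}$. We compare vectors componentwise.

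\begin{lemma}
\label{lem:order}
For $\rR, \rS \in \IAntisym(n)$, we have $\rR \wole \rS$ if and only if $d_\rR \le d_\rS$.
\end{lemma}

\begin{proof}
The inclusion $\Inc{\rR} \supseteq \Inc{\rS}$ says that $d_\rR$ equals $0$ wherever $d_\rS$ does, and $\Dec{\rR} \subseteq \Dec{\rS}$ says that $d_\rS$ equals $2$ wherever $d_\rR$ does. For entries in $\{0,1,2\}$, this amounts to $d_\rR \le d_\rS$.
\end{proof}


\section{The weak order on integer posets}
\label{sec:posets}

\subsection{Triangle inequalities}

We first characterize the cost vectors of posets.

\begin{proposition}
\label{prop:triangle}
A relation $\rR \in \IAntisym(n)$ is a poset if and only if $d \eqdef d_\rR$ satisfies
\begin{equation}
\label{eq:triangle}
d(a,c) \; \le \; d(a,b) + d(b,c) \; \le \; d(a,c) + 2 \qquad \text{for all } a < b < c.
\tag{$\triangle$}
\end{equation}
\end{proposition}

\begin{proof}
Transitivity fails exactly when some distinct $u,v,w$ satisfy $(u,v), (v,w) \in \rR$ and $(u,w) \notin \rR$, that is, $d(u,v) = d(v,w) = 0$ and $d(w,u) \le 1$. Three nonnegative integers have sum at most $1$ exactly when two of them vanish and the third is at most $1$. Hence $\rR$ is transitive if and only if every directed triangle $u \to v \to w \to u$ has total cost at least $2$. The two directed triangles on $a < b < c$ have costs
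\[
2 + d(a,b) + d(b,c) - d(a,c) \qquad\text{and}\qquad 4 + d(a,c) - d(a,b) - d(b,c),
\]
which gives~\eqref{eq:triangle}.
\end{proof}

\subsection{Shortest paths}

We now describe the meet of two posets. An \defn{increasing path} from $a$ to $c$ is a sequence $a = b_0 < b_1 < \dots < b_k = c$. Its arcs are the pairs $(b_{i-1}, b_i)$.

\begin{proposition}
\label{prop:meet}
Let $\rR, \rS \in \IPos(n)$. Give each arc $(a,b)$ with $a < b$ the length $\min \big( d_\rR(a,b), d_\rS(a,b) \big)$, and for $a < c$ let $m(a,c)$ be the minimal length of an increasing path from $a$ to $c$. Then $m$ is the cost vector of a poset $\rM$, which is the meet of $\rR$ and $\rS$ in $(\IPos(n), \wole)$.
\end{proposition}

\begin{proof}
Paths with a single arc show that $m \le d_\rR$ and $m \le d_\rS$. In particular, $m$ has entries in $\{0,1,2\}$, so $m = d_\rM$ for some $\rM \in \IAntisym(n)$. By Lemma~\ref{lem:order}, $\rM \wole \rR$ and $\rM \wole \rS$.

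To see that $\rM$ is a poset, we check~\eqref{eq:triangle} for $a < b < c$. The left inequality holds by concatenation of paths. For the right one, it suffices to find an increasing path from $a$ to $c$ that visits $b$ and has length at most $m(a,c) + 2$. Take a shortest increasing path from $a$ to $c$. If it does not visit $b$, it has an arc $(p,q)$ with $p < b < q$, whose length is, say, $d_\rR(p,q)$. Replace this arc by $(p,b)$ and $(b,q)$ as in Figure~\ref{fig:reroute}. Since $\rR$ satisfies~\eqref{eq:triangle}, the two new arcs have total length at most
\[
d_\rR(p,b) + d_\rR(b,q) \le d_\rR(p,q) + 2,
\]
so the new path is as required.

Finally, let $\rT \in \IPos(n)$ with $\rT \wole \rR$ and $\rT \wole \rS$. By Lemma~\ref{lem:order}, $d_\rT$ is bounded on each arc by the length of that arc. By the left inequality of~\eqref{eq:triangle} for $\rT$, the entry $d_\rT(a,c)$ is then at most the length of any increasing path from $a$ to $c$. Thus $d_\rT \le m$, that is, $\rT \wole \rM$.
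\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (a) at (0,0) {$a$};
\node (p) at (2,0) {$p$};
\node (b) at (4,0) {$b$};
\node (q) at (6,0) {$q$};
\node (c) at (8,0) {$c$};
\draw[->, thick, dotted, darkblue] (a) to[bend left=25] (p);
\draw[->, thick, darkblue] (p) to[bend left=35] (q);
\draw[->, thick, dotted, darkblue] (q) to[bend left=25] (c);
\draw[->, thick, red] (p) -- (b);
\draw[->, thick, red] (b) -- (q);
\end{tikzpicture}
\caption{A detour through $b$ adds at most $2$ to the length of a path.}
\label{fig:reroute}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Meets exist by Proposition~\ref{prop:meet}. The map $\rR \mapsto \rev{\rR} \eqdef \{(v,u) \mid (u,v) \in \rR\}$ is an involution of $\IPos(n)$ which replaces $d_\rR$ by $2 - d_\rR$, and thus reverses the weak order. Hence joins exist too, and $\rR \vee \rS = \rev{(\rev{\rR} \wedge \rev{\rS})}$.
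\end{proof}

\begin{example}
Take $n = 3$, write cost vectors as $\big( d(1,2), d(2,3), d(1,3) \big)$, and omit the pairs $(u,u)$ from relations. The posets $\rR = \{(1,2), (3,1), (3,2)\}$ and $\rS = \{(2,1), (3,1)\}$ have cost vectors $(0,2,2)$ and $(2,1,2)$. Their minimum $(0,1,2)$ encodes the relation $\{(1,2), (3,1)\}$, which is not transitive. The path $1 < 2 < 3$ has length $1$, so $m = (0,1,1)$ and $\rR \wedge \rS = \{(1,2)\}$.
\end{example}

The formula for the meet also gives at once another result of~\cite{ChatelPilaudPons}.

\begin{corollary}
The total orders on $[n]$ form a sublattice of $(\IPos(n), \wole)$.
\end{corollary}

\begin{proof}
A poset is a total order exactly when all its costs are even. Evenness is preserved by minima, by sums and by $d \mapsto 2-d$.
\end{proof}

\begin{remark}
The paths of length $0$ in Proposition~\ref{prop:meet} produce the transitive closure of $\Inc{\rR} \cup \Inc{\rS}$, and a pair $(c,a) \in \Dec{\rR} \cap \Dec{\rS}$ is missing from the meet exactly when some increasing path from $a$ to $c$ has length at most $1$. The closure and the deletion of~\cite{ChatelPilaudPons} are thus two aspects of one minimization. Note that~\cite{ChatelPilaudPons} also shows that the weak order on all reflexive transitive relations is a lattice, a separate statement which we do not address.
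\end{remark}

\begin{remark}
\label{rem:clopen}
Equip $\{0,1,2\}$ with the \L{}ukasiewicz operations $x \otimes y \eqdef \max(0, x+y-2)$ and $x \oplus y \eqdef \min(2, x+y)$. Then~\eqref{eq:triangle} reads
\[
d(a,b) \otimes d(b,c) \; \le \; d(a,c) \; \le \; d(a,b) \oplus d(b,c),
\]
which is the definition of a \defn{clopen tuple} in~\cite[Sect.~5]{GouveiaSantocanale}. So $(\IPos(n), \wole)$ is isomorphic to the lattice $\mathsf{L}_n(Q)$ of that paper for the three-element \L{}ukasiewicz chain $Q$, and the proof of Proposition~\ref{prop:meet} is the argument given there, written out for this $Q$. Another structure on the three-element chain, the Sugihara monoid, is used there to obtain the lattice of pseudo-permutations.
\end{remark}


\section{The weak order on Weyl posets}
\label{sec:Weyl}

Let $\Phi$ be a finite crystallographic root system, with positive roots $\Phi^+$ and negative roots $\Phi^-$. Following~\cite{GayPilaud}, a \defn{$\Phi$-poset} is a subset $\rR \subseteq \Phi$ which is \defn{antisymmetric} ($\rR \cap -\rR = \varnothing$) and \defn{closed} ($\alpha, \beta \in \rR$ and $\alpha + \beta \in \Phi$ imply $\alpha + \beta \in \rR$). The \defn{weak order} is defined by $\rR \wole \rS$ when $\rR \cap \Phi^+ \supseteq \rS \cap \Phi^+$ and $\rR \cap \Phi^- \subseteq \rS \cap \Phi^-$. In type $A_{n-1}$, this is the weak order on $\IPos(n)$.

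The proof of the next statement in~\cite{GayPilaud} relies on a study of subsums of roots. We only need one standard fact~\cite[Chap.~VI, \S 1.3]{Bourbaki}: if $\alpha, \alpha' \in \Phi$ are distinct and $\langle \alpha, \alpha' \rangle > 0$, then $\alpha - \alpha' \in \Phi$.

\begin{theorem}[\cite{GayPilaud}]
\label{thm:Weyl}
The $\Phi$-posets form a lattice under the weak order.
\end{theorem}

\begin{proof}
For an antisymmetric $\rR \subseteq \Phi$ and $\alpha \in \Phi$, let $d_\rR(\alpha)$ be $0$ if $\alpha \in \rR$, be $2$ if $-\alpha \in \rR$, and be $1$ otherwise. As in Lemma~\ref{lem:order}, restriction to $\Phi^+$ identifies the weak order on antisymmetric subsets with the componentwise order on $\{0,1,2\}^{\Phi^+}$. As in Proposition~\ref{prop:triangle}, $\rR$ is closed if and only if any three roots with sum zero have total cost at least $2$. Such a triple has the form $\pm (\alpha, \beta, -\alpha-\beta)$, up to order, with $\alpha, \beta, \alpha + \beta \in \Phi^+$. Hence the $\Phi$-posets correspond to the vectors $d \in \{0,1,2\}^{\Phi^+}$ such that
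\begin{equation}
\label{eq:roots}
d(\alpha + \beta) \; \le \; d(\alpha) + d(\beta) \; \le \; d(\alpha + \beta) + 2 \qquad \text{whenever } \alpha, \beta, \alpha + \beta \in \Phi^+.
\tag{$\triangle_\Phi$}
\end{equation}
Since $d \mapsto 2-d$ is an order reversing involution of this set of vectors, it suffices to find the meet of two of them, $r$ and $s$. Define $m(\gamma)$ for $\gamma \in \Phi^+$ by induction on the height:
\[
m(\gamma) \eqdef \min \big( \{ r(\gamma), s(\gamma) \} \cup \{ m(\alpha) + m(\beta) \mid \alpha, \beta \in \Phi^+, \; \alpha + \beta = \gamma \} \big).
\]
Then $m$ has entries in $\{0,1,2\}$, lies below $r$ and $s$, and satisfies the left inequality of~\eqref{eq:roots}. By induction on the height, it lies above every other vector with these properties. It remains to prove the right inequality of~\eqref{eq:roots}, which we do by induction on the height of $\gamma \eqdef \alpha + \beta$.

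If $m(\gamma) = r(\gamma)$, then $m(\alpha) + m(\beta) \le r(\alpha) + r(\beta) \le m(\gamma) + 2$, and likewise if $m(\gamma) = s(\gamma)$. Otherwise $m(\gamma) = m(\alpha') + m(\beta')$ for some $\alpha', \beta' \in \Phi^+$ with sum $\gamma$. As $\langle \alpha + \beta, \alpha' + \beta' \rangle > 0$, we may name the summands so that $\langle \alpha, \alpha' \rangle > 0$. If $\alpha = \alpha'$, then $\beta = \beta'$ and we are done. If not, $\delta \eqdef \alpha - \alpha' = \beta' - \beta$ is a root. Exchanging $(\alpha, \alpha')$ with $(\beta, \beta')$ if necessary, we may assume that $\delta \in \Phi^+$. The left inequality for $\alpha = \alpha' + \delta$ and the induction hypothesis for $\beta' = \delta + \beta$ now give
\[
m(\alpha) + m(\beta) \; \le \; m(\alpha') + m(\delta) + m(\beta) \; \le \; m(\alpha') + m(\beta') + 2 \; = \; m(\gamma) + 2.
\qedhere
\]
\end{proof}

\begin{remark}
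Inequalities of the shape~\eqref{eq:roots}, with a gap of $1$ instead of $2$, are familiar from the coordinates of alcoves introduced by J.-Y.~Shi~\cite{Shi}. In that setting, C.~Athanasiadis~\cite{Athanasiadis} also obtains solutions by minimizing over decompositions into positive roots.
\end{remark}


\end{document}
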